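\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CA}{{\mathscr A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\vx}{{\star}}
\newcommand{\bl}{{\bullet}}
\newcommand{\pair}{\underline{\bl\bl}}
\newcommand{\Nl}{\mathrm N_\ell(\mathrm{Cat})}
\newcommand{\Np}{\mathrm N_p(\mathrm{Cat})}

\begin{document}

\title{Weights in the Catalan simplicial set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Mac~Lane's original definition of monoidal category~\cite{ML} has five
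axioms: the pentagon, and four equations involving the unit. When the
associativity and unit constraints need not be invertible, the same
five axioms define the \emph{skew-monoidal categories} of
Szlach\'anyi~\cite{Sz}. Buckley, Garner, Lack and Street accounted for
this list of axioms by means of a simplicial set $\CC$ of Dyck words,
the \emph{Catalan simplicial set}. Their main
result~\cite[Proposition~4.3]{BGLS} gives bijections between:
\begin{enumerate}[(a)]
\item small skew-monoidal categories and simplicial maps from $\CC$ to
  the lax nerve of $\mathrm{Cat}$;
\item small monoidal categories and simplicial maps from $\CC$ to the
  pseudo nerve of $\mathrm{Cat}$.
\end{enumerate}
The objective of this paper is to give a simpler proof of this result.

The work lies in dimension $4$, where each simplex of $\CC$ imposes an
equation. The proof in~\cite{BGLS} finds these equations by
enumeration. Having shown that $\CC$ is $2$-coskeletal, and that its
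non-degenerate simplices are counted by the Motzkin numbers, the
authors tabulate the nine non-degenerate $4$-simplices and their
forty-five faces, work out the nine resulting pentagons, and compare
each with the axioms. Their earlier preprint~\cite{BGLS0} and
Buckley's extension to monoidal bicategories~\cite{Bu} also work from
an enumeration, while Greenspan~\cite{Gr} takes the result as known.

We replace the enumeration by an inequality. Give a variable weight
$1$ and the unit $I$ weight $2$. We shall see that an $n$-simplex can
only produce tensor products of weight at most $n$, and this leaves two
possibilities for the equation imposed by a $4$-simplex. If weight $4$
is not attained, the equation holds trivially, because the only
constraint maps available are
\[
IA \to A \to AI \qquad\text{and}\qquad (AB)C \to A(BC),
\]
and these do not form two different paths with the same ends. If weight
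$4$ is attained, the equation is determined by a way of writing $4$ as
an ordered sum of $1$'s and $2$'s; and the five sums
\[
1+1+1+1, \qquad 1+2+1, \qquad 2+1+1, \qquad 1+1+2, \qquad 2+2
\]
give Mac~Lane's five axioms. Thus we never need to list or count the
$4$-simplices, to decide which are degenerate, or to know that $\CC$ is
coskeletal. The argument starts from the definition by Dyck words and
assumes no result of the papers just cited.

Some ingredients are nonetheless taken over from~\cite{BGLS}. These are
the reading of the simplices of dimension at most $3$ as the data of a
skew-monoidal category together with a spare map $I \to I$, and the use
of one particular $4$-simplex (there called $A5$) to dispose of that
map. The idea of capturing unit constraints simplicially is credited
there to Michael Johnson. The factorisation of Dyck words used in
Section~\ref{sec:catalan} is classical. What is added here is the
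weight argument of Section~\ref{sec:weights}.

\section{The Catalan simplicial set}\label{sec:catalan}

In this section we recall the definition of $\CC$ and collect what we
need to know about it. If $x$ is a simplex of a simplicial set, then
$x_{pq\cdots}$ denotes its face with vertices $p < q < \cdots$.

\begin{definition}[\cite{BGLS}]
  An $n$-simplex of $\CC$ is a \emph{Dyck word} with $n+1$ letters
  $\sU$ and $n+1$ letters $\sD$: that is, on numbering the letters of
  each kind from left to right by $0,\dots,n$, each $\sU_p$ comes
  before $\sD_p$. The face map $d_p$ erases $\sU_p$ and $\sD_p$, and
  the degeneracy map $s_p$ doubles them.
\end{definition}

The only $0$-simplex is $\vx = \mathsf{UD}$. The $1$-simplices are
$e = s_0\vx = \mathsf{UUDD}$ and $c = \mathsf{UDUD}$. The $2$-simplices
are $t = \mathsf{UDUDUD}$, $i = \mathsf{UUDUDD}$ and three degenerate
ones, with edges as follows:
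\begin{equation}\label{eq:two}
\begin{array}{c|ccccc}
x & s_0e & s_0c & s_1c & t & i \\ \hline
(x_{12},x_{01}) & (e,e) & (c,e) & (e,c) & (c,c) & (e,e) \\
x_{02} & e & c & c & c & c
\end{array}
\end{equation}
We denote concatenation of Dyck words by juxtaposition. For
$x \in \CC_n$, we have $x_{p-1,p} = c$ just when $\sD_{p-1}$ comes
before $\sU_p$, and so just when $x$ is the concatenation of
$x_{0 \cdots (p-1)}$ and $x_{p \cdots n}$.

\begin{definition}
  A \emph{tiling} of $x \in \CC_n$ is a subdivision
  $0 = p_0 < \dots < p_m = n$ such that the face of $x$ spanned by each
  interval $[p_{j-1},p_j]$ is either the edge $c$ or the triangle $i$.
  We record a tiling by its sequence of tiles, and call $x$
  \emph{tiled} if it has a tiling.
\end{definition}

\begin{proposition}\label{prop:three}
  The non-degenerate $3$-simplices of $\CC$ are
  \[
  a = \vx\vx\vx\vx, \qquad \ell = \vx i, \qquad r = i\vx
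  \qquad\text{and}\qquad k = \sU t\sD .
  \]
  The tiled $3$-simplices are $a$, $\ell$ and $r$.
\end{proposition}

\begin{proof}
  A Dyck word is degenerate when, for some $p$, it contains both
  $\sU_p\sU_{p+1}$ and $\sD_p\sD_{p+1}$ as adjacent pairs; so a
  concatenation is degenerate just when one of its factors is. Every
  Dyck word is a concatenation of indecomposable ones, these being
  $\vx$ and the words $\sU y \sD$ with $y$ a simplex. Up to dimension
  $2$ the indecomposables are $\vx$, $e$, $s_0e$ and $i$. In dimension
  $3$, taking $y$ from~\eqref{eq:two} in order, they are $s_0s_0e$,
  $s_0i$, $s_2i$, $k$ and $s_1i$. The non-degenerate ones are thus
  $\vx$, $i$ and $k$, with one, three and four vertices, and the first
  claim follows. For the second, the possible tilings are $(c,c,c)$,
  $(c,i)$ and $(i,c)$; since a word splits at each tile $c$, these
  force it to be $a$, $\ell$ and $r$ respectively.
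\end{proof}

\begin{example}\label{ex:tiled}
  The possible tilings in dimension $4$ are $(c,c,c,c)$, $(c,i,c)$,
  $(c,c,i)$, $(i,c,c)$ and $(i,i)$. All five occur, for instance in
  $\vx\vx\vx\vx\vx$, $\vx i\vx$, $\vx\vx i$, $i\vx\vx$ and $\sU a\sD$
  respectively.
\end{example}

\begin{example}\label{ex:z}
  The $4$-simplex $z = \sU k\sD = \mathsf{UUUDUDUDDD}$ has faces
  $(d_0z,\dots,d_4z) = (s_1i,\, s_2i,\, k,\, s_0i,\, s_1i)$. Thus
  $z_{0134} = k$, and the other four are degenerate.
\end{example}

\section{Weights and the five axioms}\label{sec:weights}

We now attach a formal equation to each $4$-simplex of $\CC$, and show
that the non-trivial equations so obtained are those of the following
definition.

\begin{definition}
  A \emph{skew-monoidal structure} on a category $\CA$ consists of an
  object $I$, a functor $\otimes \colon \CA \times \CA \to \CA$, written
  as juxtaposition, and natural transformations with components
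  $\alpha \colon (AB)C \to A(BC)$, $\lambda \colon IA \to A$ and
  $\rho \colon A \to AI$, such that
  \begin{align}
  \alpha_{A,B,CD} \circ \alpha_{AB,C,D}
    &= (1_A\alpha_{B,C,D}) \circ \alpha_{A,BC,D} \circ (\alpha_{A,B,C}1_D),
    \label{ax:1}\\
  1_{AB} &= (1_A\lambda_B) \circ \alpha_{A,I,B} \circ (\rho_A 1_B),
    \label{ax:2}\\
  \lambda_{AB} \circ \alpha_{I,A,B} &= \lambda_A 1_B, \label{ax:3}\\
  \alpha_{A,B,I} \circ \rho_{AB} &= 1_A\rho_B, \label{ax:4}\\
  \lambda_I \circ \rho_I &= 1_I. \label{ax:5}
  \end{align}
  It is \emph{monoidal} when $\alpha$, $\lambda$ and $\rho$ are
  invertible.
\end{definition}

By a \emph{term} we mean a formal expression built from variables and
the symbol $I$ by binary products. The \emph{spine} of a simplex
$x \in \CC_n$, for $n \geqslant 1$, is the string $w_n \cdots w_1$ in
which $w_p$ is a variable if $x_{p-1,p} = c$, and is a \emph{blank}
$\bl$ if $x_{p-1,p} = e$. The variables are named $A,B,C,\dots$ from
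left to right. We say that the substring $w_q \cdots w_{p+1}$
\emph{lies over} the edge $x_{pq}$.

Each binary bracketing of the spine has a \emph{value}, computed from
the inside out. To multiply the values of adjacent substrings lying
over $x_{qu}$ and $x_{pq}$, we use the rule selected by the triangle
$x_{pqu}$, where $P$ and $Q$ stand for terms:
\begin{equation}\label{eq:rules}
\begin{array}{c|ccccc}
x_{pqu} & s_0e & s_0c & s_1c & t & i \\ \hline
\text{factors} & (\bl,\bl) & (P,\bl) & (\bl,P) & (P,Q) & (\bl,\bl) \\
\text{product} & \bl & P & P & PQ & I
\end{array}
\end{equation}
By~\eqref{eq:two} and induction, a value over $c$ is a term and a value
over $e$ is the blank, so that the selected rule always applies. The
\emph{weight} of a value is its number of variables plus twice its
number of $I$'s.

\begin{proposition}\label{prop:weight}
  Every bracketing of the spine of $x \in \CC_n$ has a value of weight
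  at most $n$. If some bracketing attains weight $n$, then $x$ is tiled.
\end{proposition}

\begin{proof}
  Each variable in the value comes from one letter of the spine. Each
  $I$ comes from a substring of at least two letters, namely the one at
  which the rule for $i$ was applied. These substrings are disjoint,
  since that rule has blank factors and no rule turns a term into a
  blank. This gives the inequality. In the case of equality, the
  substrings cover the spine and those producing an $I$ have exactly two
  letters, so they form a tiling.
\end{proof}

A \emph{move} on a term replaces a subterm $(PQ)R$ by $P(QR)$, or $IP$
by $P$, or $P$ by $PI$; we label these $\alpha$, $\lambda$ and $\rho$
respectively. Here are all the values of weight at most $3$, with all
the moves between them:
\begin{equation}\label{eq:forest}
\bl, \qquad I, \qquad
IA \xrightarrow{\lambda} A \xrightarrow{\rho} AI, \qquad AB, \qquad
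(AB)C \xrightarrow{\alpha} A(BC).
\end{equation}

\begin{corollary}\label{cor:three}
  Let $y \in \CC_3$ have spine $XYZ$. The values of $(XY)Z$ and $X(YZ)$
  are the source and target of $\alpha$, $\lambda$ or $\rho$
  in~\eqref{eq:forest} when $y$ is $a$, $\ell$ or $r$ respectively. For
  every other $y$, the two values are equal.
\end{corollary}

\begin{proof}
  The spines of $a$, $\ell$ and $r$ are $ABC$, $\pair A$ and $A\pair$,
  where we underline a tile $i$; this gives the first claim. Any other
  $y$ is not tiled, so both values have weight at most $2$, and lie
  among $\bl$, $I$, $A$ and $AB$. Such a value is determined by the
  number of variables in the spine and by the edge $y_{03}$.
\end{proof}

Now let $x \in \CC_4$ have spine $WXYZ$. Its five bracketings form a
pentagon, made up of the two paths
\begin{equation}\label{eq:paths}
\begin{gathered}
((WX)Y)Z \xrightarrow{0124} (WX)(YZ) \xrightarrow{0234} W(X(YZ)),\\
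((WX)Y)Z \xrightarrow{1234} (W(XY))Z \xrightarrow{0134} W((XY)Z)
  \xrightarrow{0123} W(X(YZ)).
\end{gathered}
\end{equation}
Each arrow rebrackets three adjacent substrings, which lie over the
consecutive edges of the indicated face of $x$. By
Corollary~\ref{cor:three}, its effect on values is a move $\alpha$,
$\lambda$ or $\rho$ if that face is $a$, $\ell$ or $r$. Otherwise the
value is unchanged, and we regard the arrow as an identity, that is, as
an empty path. We obtain two paths of moves with the same ends, and
write $E(x)$ for the formal equation between them.

\begin{proposition}\label{prop:four}
  If $x \in \CC_4$ is not tiled, then the two sides of $E(x)$ are the
  same path. If $x$ has one of the five tilings of
  Example~\ref{ex:tiled}, then $E(x)$ is the corresponding one of the
  axioms \eqref{ax:1}--\eqref{ax:5}.
\end{proposition}

\begin{proof}
  If $x$ is not tiled, then by Proposition~\ref{prop:weight} both paths
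  lie in the graph~\eqref{eq:forest}, in which a path is determined by
  its ends.

  If the tiling is $(c,c,c,c)$, the spine is $ABCD$,
  and~\eqref{eq:paths} is~\eqref{ax:1} as it stands. For the other four
  tilings, we substitute the spine into~\eqref{eq:paths}:
  \[
  \renewcommand{\arraystretch}{1.5}
  \begin{array}{c|l|l}
  A\pair B & AB = AB = AB &
    AB \xrightarrow{\rho 1} (AI)B \xrightarrow{\alpha} A(IB)
      \xrightarrow{1\lambda} AB \\
  \pair AB & (IA)B \xrightarrow{\alpha} I(AB) \xrightarrow{\lambda} AB &
    (IA)B \xrightarrow{\lambda 1} AB = AB = AB \\
  AB\pair & AB \xrightarrow{\rho} (AB)I \xrightarrow{\alpha} A(BI) &
    AB = AB = AB \xrightarrow{1\rho} A(BI) \\
  \pair\,\pair & I \xrightarrow{\rho} II \xrightarrow{\lambda} I &
    I = I = I = I
  \end{array}
  \]
  These are \eqref{ax:2}--\eqref{ax:5}. In the last row the product of
  the middle two blanks is not specified by the tiling, but it does not
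  matter: $W(XY)$ and $(XY)Z$ lie over the same edges as $(WX)Y = I$ and
  $X(YZ) = I$, so their values are terms; having no variables and weight
  at most $3$, both are $I$.
\end{proof}

\section{The classifying property}

It remains to recall the two nerves of $\mathrm{Cat}$, and to interpret
the equations $E(x)$ in them.

\begin{definition}[\cite{BGLS}]
  The \emph{lax nerve} $\Nl$ is the $4$-coskeletal simplicial set in
  which an $n$-simplex, for $n \leqslant 4$, consists of the following
  data, with indices in $\{0,\dots,n\}$:
  \begin{itemize}
  \item for $p<q$, a small category $\CA_{pq}$;
  \item for $p<q<u$, a functor $\CA_{qu} \times \CA_{pq} \to \CA_{pu}$,
    written as juxtaposition;
  \item for $p<q<u<v$, maps $\theta_{pquv} \colon (XY)Z \to X(YZ)$
    natural in $X \in \CA_{uv}$, $Y \in \CA_{qu}$ and $Z \in \CA_{pq}$.
  \end{itemize}
  When $n = 4$, the two resulting composites of shape~\eqref{eq:paths}
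  must agree:
  \begin{equation}\label{eq:pent}
  \theta_{0234} \circ \theta_{0124}
   = (1\,\theta_{0123}) \circ \theta_{0134} \circ (\theta_{1234}\,1).
  \end{equation}
  Faces are given by restricting the indices. The degenerate $1$-simplex
  is the terminal category $1$; the degeneracies $s_0\CA$ and $s_1\CA$
  are the projections $\CA \times 1 \to \CA$ and $1 \times \CA \to \CA$;
  a degenerate $3$-simplex carries an identity transformation; and higher
  degeneracies are determined by their faces. The \emph{pseudo nerve}
  $\Np \subset \Nl$ consists of the simplices all of whose
  transformations $\theta$ are invertible.
\end{definition}

\begin{theorem}
  Simplicial maps $\CC \to \Nl$ are in bijection with small
  skew-monoidal categories. This restricts to a bijection between
  simplicial maps $\CC \to \Np$ and small monoidal categories.
\end{theorem}

\begin{proof}
  By the definition of the nerve, a map $f \colon \CC \to \Nl$ amounts
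  to a map of $3$-truncations such that, for every $x \in \CC_4$, the
  images of the faces of $x$ satisfy~\eqref{eq:pent}. A map of
  $3$-truncations is given by choosing, dimension by dimension, an image
  with the correct boundary for each non-degenerate simplex.

  The choices for $c$, $t$ and $i$ are a small category $\CA$, a functor
  $\otimes \colon \CA \times \CA \to \CA$ and an object
  $I \colon 1 \times 1 \to \CA$. If we read $\bl$ as the object of $1$,
  then the rules~\eqref{eq:rules} are formulae for the functors which
  $f$ assigns to the five $2$-simplices. Hence the value of a bracketing
  is a formula for the corresponding composite functor. By
  Proposition~\ref{prop:three} and Corollary~\ref{cor:three}, the
  remaining choices are natural transformations $\alpha = f(a)$,
  $\lambda = f(\ell)$ and $\rho = f(r)$ of the types required for a
  skew-monoidal structure, together with $\kappa = f(k)$. This last is a
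  map $I \to I$, since $k$ has spine $\bl\bl\bl$ and $k_{03} = c$.

  For the simplex $z$ of Example~\ref{ex:z}, condition~\eqref{eq:pent}
  says that $\kappa = 1_I$. Given this, $f$ sends every $3$-simplex
  other than $a$, $\ell$ and $r$ to an identity transformation, and so
  condition~\eqref{eq:pent} for an arbitrary $x \in \CC_4$ is the
  equation $E(x)$ interpreted in $\CA$. By Proposition~\ref{prop:four}
  and Example~\ref{ex:tiled}, these equations all hold if and only if
  \eqref{ax:1}--\eqref{ax:5} do. Thus
  $f \mapsto (\CA,\otimes,I,\alpha,\lambda,\rho)$ is a bijection onto
  the small skew-monoidal categories. Finally, $f$ takes values in $\Np$
  just when $\alpha$, $\lambda$ and $\rho$ are invertible, that is, just
  when the structure is monoidal.
\end{proof}

\end{document}
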